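\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\title{Intrinsic Diameters of Projective Hypersurfaces\\ in Large Degree and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H(n,d)$ be the supremum of the intrinsic Fubini--Study diameters of smooth
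hypersurfaces of degree $d$ in $\PP^{n+1}$. We prove that $H(n,d)$ has order
$1+d/n$ up to logarithmic factors in $n$, uniformly in both parameters. The
upper bound improves on the volume bound by a factor of almost $n$. For the
metric pulled back by a linear projection, the supremum is exactly
$\frac\pi2(\lceil(d-1)/n\rceil+1)$. In any codimension, an essential map from a
smooth $n$-fold of degree $d$ in $\PP^N$ to $\R/\Z$ has Lipschitz constant at
least $cn/(d\log(N+1))$. Chains of sheets near a multiple hyperplane give the
lower bounds for the diameter.
\end{abstract}

\medskip\noindent\textbf{Keywords.} Fubini--Study metric; intrinsic diameter; projective hypersurfaces; branched coverings; cup-length.

\medskip\noindent\textbf{MSC 2020.} Primary 53C55, 14J70; Secondary 32U05, 53C23, 55M30.

\section{Introduction}

The degree of a smooth projective hypersurface determines its topology and its
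volume, but not its diameter. Bogomolov \cite{Bog} found plane curves of
arbitrarily large intrinsic diameter. This raised the problem of finding how
large the diameter can be in a given degree, which was taken up for curves in
\cite{FS} and in all dimensions in \cite{AG}. We study this problem with the
degree and the dimension both allowed to grow.

Normalize the Fubini--Study metric so that projective space has diameter
$\pi/2$. For a connected submanifold $X\subset\PP^N$, let $d_X$ be the induced
path metric, and set
\[
 H(n,d)=\sup\bigl\{\operatorname{diam}(X,d_X):
 X\subset\PP^{n+1}\text{ a smooth hypersurface of degree }d\bigr\}.
\]
Throughout, $c$ and $C$ denote positive absolute constants, which may change
from line to line.

\begin{theorem}[Diameter of hypersurfaces]\label{thm:main}
For all $n,d\ge1$,
\[
 \frac\pi2\left(\left\lceil\frac{d-1}{n}\right\rceil+1\right)
 \le H(n,d)\le C\log(n+2)\left(\frac dn+\log(n+2)\right).
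\]
\end{theorem}

In particular, $H(n,\lfloor n^a\rfloor)=n^{a-1+o(1)}$ for every $a\ge1$. All
Fano and Calabi--Yau hypersurfaces of dimension $n$ have diameter
$O(\log^2n)$, where the volume alone gives $O(n)$. A logarithmic gap remains:
we do not know whether the factors $\log(n+2)$ can be removed.

There is no gap for the associated branched coverings. Given $p\notin X$, let
$\varphi:X\to\PP^n$ be the projection from $p$ to the hyperplane $p^\perp$. Let
$d_\varphi$ be the path metric obtained by assigning to a path in $X$ the length
of its image under $\varphi$.

\begin{theorem}[Diameter of the covering]\label{thm:cover}
The supremum of $\operatorname{diam}(X,d_\varphi)$, over smooth hypersurfaces
$X\subset\PP^{n+1}$ of degree $d$ and points $p\notin X$, equals
$\frac\pi2(\lceil(d-1)/n\rceil+1)$.
\end{theorem}

In higher codimension we do not obtain a diameter bound of the same strength,
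but the same scale governs maps to the circle.

\begin{theorem}[Maps to the circle]\label{thm:circle}
Let $X\subset\PP^N$ be a smooth connected variety of dimension $n\ge1$ and degree
$d$. If $f:(X,d_X)\to\R/T\Z$ is $1$-Lipschitz and not null-homotopic, then
\[
 T\le C\,\frac dn\,\log(N+1).
\]
\end{theorem}

The upper bounds are proved in Section~\ref{sec:proofs}, and the lower bounds in
Section~\ref{sec:chains}.

\subsection{Proof outline}

Let $f$ be a distance function on a hypersurface $X$, and view the fibers of a
linear projection as a family of $d$ moving points. We count the points of a
fiber that lie in a slab $\{|f-t|\le1\}$ in two ways.

Where the fibers split into two disjoint parts, the resultant of the parts
trivializes a power of $\mathcal O(1)$. Since $\PP^n$ has cup-length $n$, it
follows that each slab away from the two ends of $X$ contains $n$ points of some
fiber. That fiber may be very special, so we need an upper bound valid for every
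fiber. Along a line in the base, the kinetic energy of the moving points is the
Laplacian of a potential. A weighted monotonicity formula uses this to bound the
count by a weighted volume of a slab of width about $\log n$. Each such slab
therefore takes up about $n$ of the $d$ available units of volume.

\subsection{Relation to previous work}

Feng and Schumacher \cite{FS} proved $H(1,d)=O(d^4)$. Ancona and Gayet
\cite[Theorem~1.9]{AG} proved $H(n,d)\le C_nd^3$, as a case of a bound for zero
loci in any projective manifold. A better bound follows from the classical
monotonicity formula for intrinsic balls, in the manner of \cite{Yau}: a ball of
radius $\pi/2$ has at least the volume of $\PP^n$, so $H(n,d)\le\pi d$. We know
of no earlier bound, valid in all degrees, that decreases with the dimension.
Gromov \cite[Chapter~$3\frac12$]{Gromov} studied varieties of fixed degree and
large dimension from the different viewpoint of concentration of measure.

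The topological step is related to the theorem of Gaffney and Lazarsfeld
\cite{GL}, by which an irreducible normal $d$-sheeted branched covering of
$\PP^n$ has a point of local degree at least $\min(d,n+1)$. That theorem does
not say where the point lies, and we need coincidences at every level of $f$.
Our argument is of Lusternik--Schnirelmann type. Transfer classes on symmetric
products, which enter Theorem~\ref{thm:circle}, were applied to branched
coverings by Berstein and Edmonds \cite{BE}.

The identification of the kinetic energy of a moving cycle with a curvature form
appears in \cite{ACL} for hypersurfaces and in \cite{Yang} for general cycles.
Lengths are estimated by summing such energies over scales in
\cite{Li,GGZ,Yang}. Lemma~\ref{lem:mono} is a version of this technique for
zero-cycles, localized by an exponential weight in the style of Agmon
\cite{Agmon}. The polynomials of Section~\ref{sec:chains} are patchworks in the
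sense of Viro \cite{Viro}.

\subsection{Organization}

Section~2 estimates the fibers of a linear projection, and Section~3 proves the
coincidence theorems. Section~4 combines the two. Section~5 constructs the long
hypersurfaces.

\section{Fibers of a linear projection}\label{sec:fibers}

Let $X\subset\PP^N$ be smooth and connected, of dimension $1\le n<N$ and degree
$d$, with affine cone $\widehat X$. Let $V\subset\C^{N+1}$ be a subspace of
dimension $n+1$ with $V^\perp\cap\widehat X=\{0\}$. The orthogonal projection
$A$ onto $V$ induces a finite map $\varphi:X\to\PP(V)\simeq\PP^n$ of degree $d$.
Its fibers $\nu_z$, counted with local degrees, form a continuous map
$\nu:\PP(V)\to\Sym^dX$. We regard $\nu_z$ as a measure of mass $d$, and set
\[
 \mu=\int_{\PP(V)}\nu_z\,dz,\qquad
 \rho([x])=\frac{|x|}{|Ax|}\ge1,\qquad
 \Lambda=\log(N+1)>1,
\]
where $dz$ is the invariant probability measure.

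\subsection{Weighted monotonicity}

Fix independent unit vectors $z_0,v\in V$ and put $z(\zeta)=z_0+\zeta v$.
Normalize the components of the curve
$\{(\zeta,x):x\in\widehat X,\ Ax=z(\zeta)\}$, repeating each according to its
multiplicity in a generic fiber. This gives a Riemann surface $\Sigma$, a proper
holomorphic map $\zeta:\Sigma\to\C$ of degree $d$, and a holomorphic map
$x:\Sigma\to\widehat X\setminus\{0\}$. The divisor $\zeta^{-1}(a)$ is sent to
$\nu_{[z(a)]}$ for generic $a$, and hence for all $a$ by continuity.

Lengths and areas on $\Sigma$ refer to the pullback of the Fubini--Study metric
by $[x]$. Write $\zeta=e^{\sigma+i\theta}$, write this metric as
$\lambda^2(d\sigma^2+d\theta^2)$, and let
\[
 \av{\phi}_\sigma=\frac1{2\pi}\int_0^{2\pi}
 \sum_{y\in\zeta^{-1}(e^{\sigma+i\theta})}\phi(y)\,d\theta,
 \qquad
 \Omega_\sigma=\{|\zeta|\le e^\sigma\}\subset\Sigma.
\]
Call $\sigma$ \emph{regular} if $\zeta$ is unramified on $\partial\Omega_\sigma$.
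All but finitely many values are regular.

Let $u:X\to[0,\infty)$ be $1$-Lipschitz for $d_X$. Given $0<\alpha\le1$ and
$L\ge1$, define
\[
 \chi=e^{-u/L},\qquad h=\chi\,|x|^\alpha,\qquad
 U(\sigma)=\av h_\sigma,\qquad
 E(\sigma)=\frac1{2\pi}\int_{\Omega_\sigma}h\,d\mathrm{Area}.
\]
Both $U$ and $E$ are locally absolutely continuous, and
$E'=\av{h\lambda^2}_\sigma$.

\begin{lemma}\label{lem:mono}
Suppose that $\kappa:=1/(2\alpha L^2)\le1$. Fix $b\in\R$ and put
$\tau=b-\sigma$ and $M=\int_{b-1}^bU$. Then, for $\tau\ge1$,
\begin{align}
 U(\sigma)+\frac\alpha2\,\tau E(\sigma)&\le2M\tau^\kappa,\label{eq:mono}\\
 \alpha\int_\sigma^{b-1}(b-s)E'(s)\,ds&\le8M\tau^\kappa.\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}
Let $g=\log|x|$. In a conformal coordinate with metric factor $\lambda$, one has
$\Delta g=2\lambda^2$ and $|\nabla u|\le\lambda$. Therefore
\[
 \operatorname{div}(\alpha h\nabla g)
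 =h\Bigl(2\alpha\lambda^2+\alpha^2|\nabla g|^2
 -\frac\alpha L\nabla g\cdot\nabla u\Bigr)
 \ge h\lambda^2\Bigl(2\alpha-\frac1{4L^2}\Bigr)\ge\alpha h\lambda^2.
\]
The divergence theorem on $\Omega_\sigma$ gives
$\av{\alpha h\,\partial_\sigma g}_\sigma\ge\alpha E(\sigma)$ for regular
$\sigma$. By Cauchy--Schwarz, for almost every $\sigma<b$,
\[
 U'=\av{\alpha h\,\partial_\sigma g}_\sigma
 -\frac1L\av{h\,\partial_\sigma u}_\sigma
 \ge\alpha E-\frac1L\sqrt{UE'}
 \ge\alpha E-\frac\alpha2\tau E'-\frac{\kappa U}\tau.
\]
Thus $W=U+\frac\alpha2\tau E$ satisfies
\begin{equation}\label{eq:W}
 W'\ge\frac\alpha2E-\frac{\kappa U}{\tau}.
\end{equation}
It follows that $(\tau W)'\ge-(1+\kappa)U$, and integration over $[b-1,b]$ gives
$W(b-1)\le2M$. It also follows that $\tau^{-\kappa}W$ is nondecreasing in
$\sigma$. This proves \eqref{eq:mono}.

Integrating \eqref{eq:W} and inserting \eqref{eq:mono}, we get
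\[
 \frac\alpha2\int_\sigma^{b-1}E
 \le2M+2M\kappa\int_1^\tau s^{\kappa-1}\,ds=2M\tau^\kappa.
\]
The integral in \eqref{eq:energy} is at most $E(b-1)+\int_\sigma^{b-1}E$, by
integration by parts. Since $\frac\alpha2E(b-1)\le2M$, this proves
\eqref{eq:energy}.
\end{proof}

The factor $\tau^\kappa$ prevents us from letting $\sigma\to-\infty$. The next
lemma allows us to stop at a finite depth.

\begin{lemma}\label{lem:gap}
Let $\sigma$ be regular, $a\in\R$, $0<\eps\le1/4$, and $Y=\{a-1<u<a+2\}$. Assume
\[
 \mathrm{Area}(\Omega_\sigma\cap Y)\le\eps^2,\qquad
 \mathrm{Length}(\partial\Omega_\sigma\cap Y)\le\eps,\qquad
 \av{\mathbf 1_Y}_\sigma\le m.
\]
Then $u(\Omega_\sigma)\cap[a,a+1]$ has Lebesgue measure at most $(2m+1)\eps$.
\end{lemma}

\begin{proof}
A boundary circle that meets $\{a-\frac12\le u\le a+\frac32\}$ lies in $Y$, by the
length bound. Each such circle covers $\{|\zeta|=e^\sigma\}$ at least once, so
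there are at most $m$ of them. Their images under $u$ are intervals of total
length at most $\eps$. It is enough to show that every value $u(y)\in[a,a+1]$,
with $y\in\Omega_\sigma$, is within $\eps$ of one of these intervals.

Suppose not. Then the intrinsic ball of radius $\eps$ about $y$ misses
$\partial\Omega_\sigma$ and lies in $Y$. On this ball consider
$\phi=-\log\cos\dist_{\PP^N}([x(y)],[x(\cdot)])$. In the induced metric,
$\Delta\phi=2$, and $|\nabla\phi|\le\tan r$ on the concentric ball of radius $r$.
The area $\mathcal A(r)$ of that ball therefore satisfies
$2\mathcal A\le\mathcal A'\tan r$. So $\mathcal A(r)/\sin^2r$ is nondecreasing,
and its limit at $0$ is at least $\pi$. Hence
$\mathcal A(\eps)\ge\pi\sin^2\eps>\eps^2$, a contradiction.
\end{proof}

\subsection{Estimates for every fiber}

We draw two consequences. The first limits the number of points of a fiber in a
slab.

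\begin{proposition}\label{prop:count}
Let $u:X\to[0,\infty)$ be $1$-Lipschitz, and set
\[
 I(u)=\int_Xe^{-u/(2\Lambda)}\rho^{1/\Lambda}\,d\mu.
\]
If $I(u)\le n$, then $\nu_z\{u\le1\}\le C\,I(u)$ for every $z\in\PP(V)$.
\end{proposition}

\begin{proof}
Take $\alpha=1/\Lambda$ and $L=2\Lambda$, so that $\kappa=1/(8\Lambda)\le1/8$.
Let $z_0$ be a unit vector representing $z$, and let $b=1+\frac12\log n$.

Choose $v$ uniformly in the unit sphere of $z_0^\perp\cap V$, choose $\theta$
uniformly, and choose $\sigma$ with density
$2ne^{2n\sigma}(1+e^{2\sigma})^{-n-1}$. Then $[z(\zeta)]$ is uniformly
distributed in $\PP(V)$. On $[b-1,b]$ this density is at least $c$, and
$|z(\zeta)|^\alpha\le(3\sqrt n)^\alpha\le C$. Since $|x|=\rho\,|z(\zeta)|$, the
mean of $M$ over $v$ is at most $CI(u)$. Fix $v\perp z_0$ with
\[
 M\le CI(u)\le Cn.
\]

Let $S=C_1(N+1)^{10}$, with $C_1\ge1$ to be chosen. Pick a regular
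$\sigma\in[b-S-1,b-S]$ with $E'(\sigma)\le E(b-S)$. By \eqref{eq:mono},
\[
 U(\sigma)\le CMS^\kappa,\qquad
 E(\sigma)+E'(\sigma)\le C\Lambda MS^{\kappa-1}.
\]
On $\{u<3\}$ we have $h\ge e^{-3}$, since $|x|\ge1$. Also
$\av{h\lambda}_\sigma\le\sqrt{UE'}$. The three bounds required in
Lemma~\ref{lem:gap} therefore hold with
\[
 a=1,\qquad m=CnS^\kappa,\qquad \eps=Cn\sqrt\Lambda\,S^{\kappa-1/2}.
\]
Here $(2m+1)\eps\le C(N+1)^{5/2}S^{-1/4}$, with $C$ independent of $C_1$. Fix
$C_1$ so that this is at most $1/4$. Then $S^\kappa\le C$, and some $t\in[1,2]$
is not a value of $u$ on $\Omega_\sigma$.

The set $\Omega_\sigma\cap\{u<t\}$ is thus a union of components of
$\Omega_\sigma$, and is a branched covering of the disk. Its degree, computed on
the boundary, is at most $e^3U(\sigma)\le CM$. Computed over $\zeta=0$, the
degree is at least $\nu_z\{u\le1\}$.
\end{proof}

The second consequence is that no fiber can avoid a large intrinsic ball.

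\begin{proposition}\label{prop:reach}
Assume that $\rho\le2\sqrt d$ on $X$. Then for every $x_0\in X$, every fiber of
$\varphi$ contains a point at $d_X$-distance at most $C\log^2(d+2)$ from $x_0$.
\end{proposition}

\begin{proof}
Put $\Lambda_d=\log(d+2)$ and $u=d_X(x_0,\cdot)$. Take $\alpha=1/\Lambda_d$,
$b=1$, and $L=B\Lambda_d$, with $B\ge2$ to be chosen. Then
$\kappa\le1/(8\Lambda_d)$, and the constants $C$ below do not depend on $B$
until $B$ is fixed. Let
\[
 \Phi(z)=\int\chi\,d\nu_z,\qquad \Phi^*=\max\Phi\ge1.
\]
Consider unit vectors with $|\langle z_0,v\rangle|\le1/\sqrt2$. On $\Omega_1$ we
have $\frac12\le|x|\le8\sqrt d$, so $\frac12\le|x|^\alpha\le14$. In particular,
$U\le14\Phi^*$ on $(-\infty,1]$. We compare $F(\sigma)=\av\chi_\sigma$ first with
$\Phi([z_0])$ and then with $F(0)$.

Let $S=C_2(d+2)^{10}$. Apply \eqref{eq:mono} with the zero function in place of
$u$, and choose a regular $\sigma\in[-S,1-S]$ as in the preceding proof. Then
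\[
 \mathrm{Area}(\Omega_\sigma)\le\eps^2,\qquad
 \mathrm{Length}(\partial\Omega_\sigma)\le\eps,\qquad
 \eps=Cd\sqrt{\Lambda_d}\,S^{-7/16}.
\]
Fix the absolute constant $C_2$ so that $d(2d+1)\eps\le1/20$. By
Lemma~\ref{lem:gap}, with $m=d$ and all $a$, the oscillation of $u$ on each
component of $\Omega_\sigma$ is at most $(2d+1)\eps$. The components are
branched coverings of the disk of total degree $d$, so
\[
 |F(\sigma)-\Phi([z_0])|\le\tfrac1{20}.
\]

Next, $|F'|\le L^{-1}\av{\chi\lambda}\le2L^{-1}\sqrt{UE'}$. We have
$\log(S+1)\le C\Lambda_d$ and $(S+1)^\kappa\le C$. Cauchy--Schwarz and
\eqref{eq:energy} give
\[
 |F(0)-F(\sigma)|
 \le\frac2L\left(\int_\sigma^0\frac{U(s)}{1-s}\,ds\right)^{1/2}
 \left(\int_\sigma^0(1-s)E'(s)\,ds\right)^{1/2}
 \le\frac{C\Lambda_d\Phi^*}{L}=\frac{C\Phi^*}B.
\]
Fix $B$ so that the last term is at most $\Phi^*/20$. Then
$|\Phi([z_0])-F(0)|\le\Phi^*/10$.

The number $F(0)$ is the mean of $\Phi$ over the circle $[z_0+e^{i\theta}v]$,
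which is unchanged when $z_0$ and $v$ are exchanged. Hence $\Phi$ differs by at
most $\Phi^*/5$ between any two points at distance at least $\pi/4$. Any two
points of $\PP(V)$ are at distance at least $\pi/4$ from a common third point,
which can be found on a line containing both. So
$\Phi\ge\frac35\Phi^*\ge\frac12$ everywhere. Each fiber therefore has a point
with $\chi\ge1/(2d)$, that is, with $u\le L\log(2d)$.
\end{proof}

\subsection{Choice of the projection}

\begin{lemma}\label{lem:choice}
\begin{enumerate}
\item[(a)] If $N=n+1$, one can choose $V$ so that $\rho\le2\sqrt d$ on $X$ and
$\int\rho\,d\mu\le5d$.
\item[(b)] For any $N>n$, one can choose $V$ so that
$\int\rho^{1/\Lambda}\,d\mu\le ed$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X=\{P=0\}$. Let $p$ maximize $|P|$ on the unit sphere, normalize so
that $P(p)=1$, and take $V=p^\perp$. For a unit vector $z\in V$, the polynomial
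$t\mapsto P(p+tz)$ equals $1$ at the origin and is bounded by
$(1+|t|^2)^{d/2}$. By Jensen's formula on $|t|=2r$, it has at most $3dr^2$ zeros
in $|t|\le r$. Among the $d$ points $z+wp$ of the fiber, at most $3d/y^2$
therefore have $|w|\ge y$. It follows that $|w|\le\sqrt{3d}$ for all of them, and
that $\sum|w|\le2\sqrt3\,d$. Since $\rho=\sqrt{1+|w|^2}$, both claims follow.

(b) Let $k=N-n$. Choose $V$ uniformly, and then a unit vector $\xi\in V$
uniformly. The space $\Pi=V^\perp\oplus\C\xi$ is uniformly distributed, and given
$\Pi$, the vector $\xi$ is uniform in its unit sphere. Almost surely the fiber
over $[\xi]$ consists of the $d$ points of $X\cap\PP(\Pi)$, and at such a point,
represented by a unit vector $x$, one has $\rho=|\langle x,\xi\rangle|^{-1}$.
Given $\Pi$, the probability that $|\langle x,\xi\rangle|^2<s$ is at most $ks$.
So the conditional mean of $\rho$ is at most $2\sqrt k\le N+1$. By concavity, the
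conditional mean of $\rho^{1/\Lambda}$ is at most $e$. Now average over $\Pi$.
\end{proof}

\section{Coincidences on fibers}\label{sec:coincidence}

This section produces fibers with many points at prescribed levels. Only
continuity of $f$ is needed. Let $\mathsf h\in H^2(\PP^n;\R)$ be the hyperplane
class.

\subsection{Real functions on a hypersurface}

Let $N=n+1$. For a continuous function $f:X\to\R$, let
\[
 f_1(z)\le\dots\le f_d(z)
\]
be its values on $\nu_z$, listed with multiplicity. Each $f_j$ is continuous.

\begin{theorem}[Coincidence theorem]\label{thm:coincidence}
\begin{enumerate}
\item[(a)] If $J\subset\{1,\dots,d-1\}$ has at most $n$ elements, there is a
point $z$ with $f_j(z)=f_{j+1}(z)$ for all $j\in J$.
\item[(b)] If $t_1,\dots,t_n$ lie strictly between $\max f_1$ and $\min f_d$, with
$\max f_1<\min f_d$, then some fiber meets all the level sets $\{f=t_i\}$.
\end{enumerate}
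\end{theorem}

\begin{proof}
Call an open set $O\subset\PP^n$ \emph{split} if on $O$ one can write
$\nu_z=\nu'_z+\nu''_z$, where the summands are nonzero effective cycles that vary
continuously and have disjoint supports. We claim that $\mathsf h|_O=0$ for such
a set.

We may assume that $O$ is connected, so that $\nu'_z$ has constant degree $j$.
Let $p$ span $V^\perp$. Over a nonzero vector $z\in V$, write the points of the
two parts as $z+w'_ap$ and $z+w''_bp$. The resultant
\[
 \prod_{a=1}^{j}\prod_{b=1}^{d-j}(w'_a-w''_b)
\]
is continuous, nowhere zero, and homogeneous of degree $j(d-j)>0$ in $z$. It
trivializes $\mathcal O(j(d-j))$ topologically over $O$, which proves the claim.

If $\PP^n$ were covered by $n$ split sets $O_i$, then $\mathsf h$ would lift to
each group $H^2(\PP^n,O_i;\R)$. The product of the lifts would lie in
$H^{2n}(\PP^n,\PP^n;\R)=0$, contradicting $\mathsf h^n\ne0$. So $n$ split sets
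never cover $\PP^n$.

For (a), apply this to the sets $\{f_j<f_{j+1}\}$, which are split by taking the
$j$ lowest points. For (b), apply it to the sets of those $z$ whose fiber misses
$\{f=t_i\}$. These are split by the sign of $f-t_i$, and the hypothesis makes
both parts nonzero.
\end{proof}

\subsection{Circle-valued functions in any codimension}

When $f$ takes values in a circle, a degree-one cohomology class replaces the
resultant. Here $N>n$ is arbitrary.

\begin{proposition}\label{prop:circle}
Let $f:X\to\R/T\Z$ be continuous and not null-homotopic. For every
$t\in\R/T\Z$, some fiber has at least $n$ points, counted with multiplicity, in
$K=\{\dist(f,t)\le1\}$.
\end{proposition}

\begin{proof}
The class of $f$ in the torsion-free group $H^1(X;\Z)$ is nonzero. Pull back a
bump form near $t$ by a smooth approximation of $f$. This gives a closed
$1$-form $\beta$, supported in $K$, with $[\beta]\ne0$ in $H^1(X;\R)$. By hard
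Lefschetz and Poincar\'e duality, there is a closed $1$-form $\gamma$ with
\[
 \int_{\varphi^{-1}(\ell)}\beta\wedge\gamma\ne0
\]
for a general line $\ell\subset\PP^n$, since $\varphi^{-1}(\ell)$ is a linear
section of $X$.

The real cohomology of a quotient by a finite group is the invariant part of the
cohomology \cite[Chapter~III]{Bredon}. The symmetric form
$\Theta=\sum_{i=1}^d\mathrm{pr}_i^*(\beta\wedge\gamma)$ on $X^d$ thus defines a
class $\mathsf c\in H^2(\Sym^dX;\R)$. On the Galois closure of
$\varphi^{-1}(\ell)\to\ell$, the map $\nu$ lifts to $X^d$. Integrating $\Theta$
there gives
$\langle\nu^*\mathsf c,[\ell]\rangle=\int_{\varphi^{-1}(\ell)}\beta\wedge\gamma$.
Hence $\nu^*\mathsf c$ is a nonzero multiple of $\mathsf h$.

Let $G\subset X^d$ be the open set of tuples with fewer than $n$ entries in $K$.
Since $(\beta\wedge\gamma)^2=0$, every nonzero term of $\Theta^n$ involves $n$
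distinct entries. So $\Theta^n=0$ on $G$, and $\mathsf c^n$ vanishes on the image
of $G$ in $\Sym^dX$. As $(\nu^*\mathsf c)^n\ne0$, the map $\nu$ cannot take all
its values in that image.
\end{proof}

\section{Upper bounds}\label{sec:proofs}

\subsection{The induced metric}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Choose the projection of Lemma~\ref{lem:choice}(a). Let $x_0,y_0$ realize the
diameter $D$ of $X$, and put $f=d_X(x_0,\cdot)$. By
Proposition~\ref{prop:reach}, applied at $x_0$ and at $y_0$,
\[
 \max f_1\le R,\qquad \min f_d\ge D-R,\qquad R=C\log^2(d+2).
\]
Let $R+1\le t\le D-R-1$. Apply Theorem~\ref{thm:coincidence}(b) to $n$ distinct
levels in $(t-1,t+1)$. It gives a fiber with at least $n$ points in
$\{|f-t|\le1\}$. By Proposition~\ref{prop:count}, either $I(|f-t|)>n$ or
$n\le CI(|f-t|)$. In both cases $I(|f-t|)\ge cn$. Integrating in $t$,
\[
 cn\,(D-2R-2)\le\int_\R I(|f-t|)\,dt
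 =4\Lambda\int\rho^{1/\Lambda}\,d\mu\le20\Lambda d.
\]
Here $\Lambda=\log(n+2)$, so
\[
 D\le C\,\frac dn\log(n+2)+C\log^2(d+2).
\]
Finally, $\log(d+2)\le\log(n+2)+\log(1+d/n)$ and $\log^2(1+y)\le y$ for $y\ge0$.
Thus $\log^2(d+2)\le2\log^2(n+2)+2d/n$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Since $\PP^N$ is simply connected, $n<N$. Choose the projection of
Lemma~\ref{lem:choice}(b), and let $u_t=\dist(f,t)$. Propositions
\ref{prop:circle} and~\ref{prop:count} give $I(u_t)\ge cn$ for every
$t\in\R/T\Z$. Hence
\[
 cnT\le\int_{\R/T\Z}I(u_t)\,dt\le4\Lambda\int\rho^{1/\Lambda}\,d\mu
 \le4e\Lambda d.\qedhere
\]
\end{proof}

\subsection{The pulled-back metric}

For $d_\varphi$ the points of a fiber move no faster than the base point, and
the estimates of Section~\ref{sec:fibers} are not needed.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cover}]
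Fix $x_0\in X$ and let $f=d_\varphi(x_0,\cdot)$. This function is continuous
because $\varphi$ is Lipschitz on $X$. The roots of a monic polynomial depending
continuously on a real parameter can be labelled continuously
\cite[Theorem~II.5.2]{Kato}. A minimizing geodesic from $z$ to $z'$ therefore
lifts to $d$ paths that match $\nu_z$ with $\nu_{z'}$. Each lift has
$d_\varphi$-length at most $\pi/2$, so
\[
 \max f_j\le\min f_j+\frac\pi2\qquad(1\le j\le d).
\]
Let $q=\lceil(d-1)/n\rceil$ and $j_i=\min(1+in,d)$ for $0\le i\le q$. By
Theorem~\ref{thm:coincidence}(a), the functions $f_{j_{i-1}}$ and $f_{j_i}$ agree
at some point. Hence
\[
 \min f_{j_i}\le\max f_{j_{i-1}}\le\min f_{j_{i-1}}+\frac\pi2.
\]
Since $\min f_1=0$ and $j_q=d$, we obtain $\max f=\max f_d\le\frac\pi2(q+1)$.
\end{proof}

\section{Chains of hyperplanes}\label{sec:chains}

Our examples consist of $d$ sheets close to a fixed hyperplane. A path can pass
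from one sheet to the next only near a coordinate hyperplane, and these
hyperplanes occur in cyclic order. The following lemma measures the cost of one
full cycle.

\begin{lemma}\label{lem:orthant}
Let $0<\eta<1$. Suppose that a path in $\PP^n$ meets each of the sets
$\{|z_i|\le\eta|z|\}$, $0\le i\le n$. Then its length is at least
$\pi/2-2(n+1)\arcsin\eta$.
\end{lemma}

\begin{proof}
The map $[z]\mapsto(|z_0|,\dots,|z_n|)/|z|$ into the unit sphere is
$1$-Lipschitz. For each $i$, choose a time at which the $i$th coordinate of the
image path is at most $\eta$, and reverse the sign of that coordinate from then
on. This preserves the length of every piece and creates $n+1$ jumps, each of
size at most $2\arcsin\eta$. The initial and final points now have nonpositive
scalar product, so they are at distance at least $\pi/2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:cover}]
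The case $d=1$ is clear, so let $d\ge2$. Use coordinates $(z_0,\dots,z_n,w)$,
project from the point $z=0$, and write $[j]$ for the residue of $j$ modulo
$n+1$. Fix $0<\eta<1$ and $0<\eps<\eta^d/4$, and set
\[
 P(z,w)=\sum_{j=0}^d\eps^{(d-j)^2}z_{[j]}^{\,d-j}\,w^j,
 \qquad r_j=\eps^{2(d-j)}.
\]
Let $|z|=1$ and $1\le j\le d-1$. On $|w|=r_j$, the $i$th term has modulus
\[
 \eps^{(i-j)^2}|z_{[i]}|^{d-i}\cdot\eps^{(d-j)^2}r_j^{\,j},
\]
and $\sum_{i\ne j}\eps^{(i-j)^2}\le4\eps<\eta^d$. Similarly, on $|w|=\eta$ the
term $w^d$ exceeds the sum of the moduli of the others. Rouch\'e's theorem gives
two properties, for $|z|=1$:
\begin{enumerate}
\item all roots of $P(z,\cdot)$ satisfy $|w|<\eta$;
\item if $|z_{[j]}|\ge\eta$, then no root lies on $|w|=r_j$, and exactly $j$
roots lie inside this circle.
\end{enumerate}
Both come from strict inequalities on compact sets, so they survive a small
perturbation of the coefficients. Perturb $P$ so that $X=\{P=0\}$ is smooth.

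Let $e_0,\dots,e_n$ be the coordinate points of $\PP^n$. By (2), there are
$x\in X$ over $e_{[1]}$ with $|w|<r_1|z|$, and $y\in X$ over $e_{[d-1]}$ with
$|w|>r_{d-1}|z|$. Consider a path in $X$ from $x$ to $y$, parametrized by
$[0,1]$. For $1\le j\le d-1$, let $s_j$ be the first time at which
$|w|=r_j|z|$. These times increase with $j$, and (2) shows that
\begin{equation}\label{eq:neck}
 |z_{[j]}|\le\eta|z|\quad\text{at time }s_j.
\end{equation}
Put $s_j=0$ for $1-n\le j\le0$, and $s_j=1$ for $d\le j\le d-1+n$. By the choice
of $x$ and $y$, \eqref{eq:neck} holds for these indices as well.

Lemma~\ref{lem:orthant} applies to the projected path on every interval
$[s_j,s_{j+n}]$. Taking $j=1-n,\,1,\,1+n,\dots$ gives
\[
 \left\lfloor\frac{d-2+2n}{n}\right\rfloor
 =\left\lceil\frac{d-1}n\right\rceil+1
\]
such intervals with disjoint interiors. Hence
\[
 d_\varphi(x,y)\ge\left(\left\lceil\frac{d-1}n\right\rceil+1\right)
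 \left(\frac\pi2-2(n+1)\arcsin\eta\right).
\]
The differential of the projection has norm $\rho$, and $\rho\le1+\eta$ on $X$ by
(1). So $d_X\ge d_\varphi/(1+\eta)$. Letting $\eta\to0$ proves both lower bounds.
\end{proof}

\begin{remark}
For $2\le d\le n/2+1$, the lower bound in Theorem~\ref{thm:main} is the exact
value: $H(n,d)=\pi$. This follows from a classical count. Given $x,y\in X$, the
identities $P(x+tq)\equiv0\equiv P(y+tq)$ amount to $2d-1\le n+1$ homogeneous
equations in $q\in\PP^{n+1}$. They have a solution, so $x$ and $y$ are joined by
at most two lines contained in $X$.
\end{remark}

\end{document}
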